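# Bounding the Clique-Width of Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom is a graph with no clique cut-set. Dabrowski, Masařík, Novotná, Paulusma and Rzążewski decided whether the class of $(H_1,H_2)$-free atoms has bounded clique-width for all but 18 pairs $(H_1,H_2)$. For nine of these pairs the whole class of $(H_1,H_2)$-free graphs has unbounded clique-width, so the question is specific to atoms. We settle six of these nine cases. The atoms have bounded clique-width for $(\mathrm{diamond},P_6)$, $(\overline{P_2+P_3},P_5)$, $(\overline{P_1+2P_2},2P_2)$ and $(C_4,P_1+2P_2)$, and unbounded clique-width for $(C_4,3P_2)$ and $(\overline{P_1+2P_2},P_2+P_3)$. For the diamond-free case we show that an atom with small cliques and many disjoint triangles is totally $3$-decomposable, in the sense of Dabrowski, Dross and Paulusma.

## 1 Introduction

Many NP-hard problems, including Colouring, are polynomial-time solvable on graph classes of bounded clique-width [12,17]. For some of them a weaker assumption is enough. A *clique cut-set* is a (possibly empty) clique whose removal leaves a disconnected graph, and an *atom* is a graph with no clique cut-set. Tarjan [18] showed that Colouring, among other problems, reduces in polynomial time to its restriction to induced subgraphs that are atoms. It is therefore useful to know when the atoms of a hereditary class have bounded clique-width, even if the class does not.

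Gaspers, Huang and Paulusma [8] proved that this happens for $(C_4,P_6)$-free graphs (see Section 2 for notation). Dabrowski, Masařík, Novotná, Paulusma and Rzążewski [5] then studied $(H_1,H_2)$-free atoms systematically. They found a second example, namely $(\overline{P_2+P_3},2P_2)$-free graphs, and classified all but 18 pairs. Nine of the 18 are inherited from the open cases for whole classes of $(H_1,H_2)$-free graphs. In the other nine, listed below, the whole class is known to have unbounded clique-width. We call $\overline{P_2+P_3}$ the *paraglider* and write $W_4$ for the wheel $\overline{P_1+2P_2}$.

**Open Problem 1 ([5]).** *Does the class of $(H_1,H_2)$-free atoms have bounded clique-width when:*

1. *$H_1=\mathrm{diamond}$ and $H_2=P_6$;*
2. *$H_1=C_4$ and $H_2\in\{P_1+2P_2,\ P_2+P_4,\ 3P_2\}$;*
3. *$H_1=W_4$ and $H_2\in\{2P_2,\ P_2+P_3,\ P_5\}$;*
4. *$H_1=\mathrm{paraglider}$ and $H_2\in\{P_2+P_3,\ P_5\}$?*

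The authors of [5] asked in particular whether their theorem for $(\mathrm{paraglider},2P_2)$-free atoms extends to $(\mathrm{paraglider},P_5)$-free atoms. Decomposition theorems for the latter class were given by Brandstädt and Hoàng [1] and by Huang and Karthick [10], but these do not bound the clique-width.

### 1.1 Our Main Result

We solve six of the nine cases, including the one just mentioned.

**Theorem 1.** *The class of $(H_1,H_2)$-free atoms has*

*(i) bounded clique-width if $(H_1,H_2)$ is one of $(\mathrm{diamond},P_6)$, $(\mathrm{paraglider},P_5)$, $(W_4,2P_2)$ and $(C_4,P_1+2P_2)$;*

*(ii) unbounded clique-width if $(H_1,H_2)$ is $(C_4,3P_2)$ or $(W_4,P_2+P_3)$.*

The last two cases of (i) follow from one stronger statement: $(W_4,2P_2)$-free graphs with no simplicial vertex have bounded clique-width.

### 1.2 Methodology

In the diamond-free case we use a decomposition of Dabrowski, Dross and Paulusma [4]. They extended the canonical decomposition of bipartite graphs [7] to $k$-partite graphs with a fixed partition, and showed that a graph which decomposes totally in this way has clique-width at most $2k$. They used this to handle triangle-free graphs, and then described diamond-free graphs by the way in which their triangles are joined to each other.

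In Section 3 we give a new sufficient condition for total $3$-decomposability. Unlike the one in [4], it allows triangles. In Section 4 we apply it to $(\mathrm{diamond},P_6)$-free atoms with small cliques. If such an atom has few disjoint triangles, we delete them. Otherwise Ramsey's Theorem gives many triangles that are pairwise joined in the same way. We show that only one way of joining them is possible, and that it forces a $3$-partition of the whole atom satisfying our condition. Atoms with a large clique are treated directly.

In Section 5 we use a minimal separator to reduce the paraglider-free case to the theorem of [5] and to complements of triangle-free graphs. In Section 6 we reuse the plan of Section 4 for $(W_4,2P_2)$-free graphs. Section 7 contains the two unbounded cases.

### 1.3 Consequences for Colouring

Combining Theorem 1 with [12,17,18] gives the following.

**Corollary 1.** *Colouring is polynomial-time solvable for $(H_1,H_2)$-free graphs for each pair in Theorem 1(i).*

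For $(\mathrm{diamond},P_6)$-free graphs this was proved by Goedgebeur, Huang, Ju and Merkel [9], and for $(\mathrm{paraglider},P_5)$-free graphs by Malyshev and Lobanova [16]. Theorem 1 gives a common structural reason for both results. The case $(C_4,P_1+2P_2)$ is not covered by [8], since $P_1+2P_2$ is not an induced subgraph of $P_6$.

### 1.4 Future Work

We do not address the nine inherited cases, and three cases of Open Problem 1 remain unsolved here.

**Open Problem 2.** *Is the clique-width bounded for $(C_4,P_2+P_4)$-free atoms, $(W_4,P_5)$-free atoms or $(\mathrm{paraglider},P_2+P_3)$-free atoms?*

## 2 Preliminaries

All graphs are finite and simple. We write $P_r$, $C_r$ and $K_r$ for the path, cycle and complete graph on $r$ vertices, $+$ for disjoint union and $\overline G$ for the complement of $G$. The *diamond* is $K_4$ minus an edge. A graph is *$(H_1,\dots,H_p)$-free* if it has no induced subgraph isomorphic to any $H_i$.

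A vertex is *complete* (*anti-complete*) to a set $X$ if it is adjacent to all (none) of $X$. In either case it is *trivial* to $X$. We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. A vertex is *simplicial* if its neighbourhood is a clique, and *dominating* if it is adjacent to all other vertices. *False twins* are vertices with the same neighbourhood.

Consider the common neighbourhood of two non-adjacent vertices. In a $C_4$-free graph it is a clique, and in a diamond-free graph it is independent. In a paraglider-free graph it is $(P_1+P_2)$-free, and in a $W_4$-free graph it is $P_3$-free. In a diamond-free graph, moreover, every neighbourhood induces a disjoint union of cliques, and a vertex with two neighbours in a clique is complete to it. In particular, a vertex outside a maximal clique has at most one neighbour in it.

We use the following properties of an atom $G$ without further comment. If some vertex lies outside $X\cup N(X)$, where $X\ne\emptyset$, then $N(X)$ is not a clique. Hence $G$ is complete or has no simplicial vertex. Deleting a dominating vertex from $G$ leaves an atom.

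**Clique-width.** The *clique-width* of $G$ is the least number of labels with which $G$ can be built by creating labelled vertices, taking disjoint unions, adding all edges between two label classes and renaming labels. *Complementing* a set $X$ swaps edges and non-edges inside $X$. A *bipartite complementation* does the same between two disjoint sets.

**Fact 1 ([11,13]).** A bounded number of vertex deletions, complementations and bipartite complementations does not change whether a class has bounded clique-width.

**Fact 2 ([3]).** Forests have clique-width at most $3$. For $c\ge2$, the graphs of clique-width at most $c$ are closed under taking induced subgraphs and disjoint unions, and under adding false twins and dominating vertices.

**Lemma 1 ([2]).** *The class of $(K_3,P_6)$-free graphs has bounded clique-width.*

**Lemma 2 ([5]).** *The class of $(\mathrm{paraglider},2P_2)$-free atoms has bounded clique-width.*

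**Uniform sequences.** Consider a sequence of cliques of equal size, each with its vertices ordered. It is *uniform* if, for all positions $i,j$, whether the $i$th vertex of the $s$th clique and the $j$th vertex of the $t$th clique are equal, adjacent or neither does not depend on the choice of $s<t$. Its *pattern* is the set of pairs $(i,j)$ for which these vertices are adjacent.

By Ramsey's Theorem, a long enough sequence of cliques of bounded size has a uniform subsequence of any prescribed length. If the cliques are disjoint and their number exceeds the clique number, then the pattern contains no pair $(i,i)$.

**Lemma 3.** *Suppose that $G$ has a uniform sequence of six disjoint triangles $(a_s,b_s,c_s)$ with pattern $\{(1,2)\}$, $\{(1,2),(2,3)\}$ or $\{(1,2),(2,3),(3,1)\}$. Then $G$ contains an induced $P_6$.*

*Proof.* In the first case take $c_3-a_3-b_4-a_1-b_2-c_2$. In the other two take $a_4-b_6-a_2-b_3-c_5-b_1$. ∎

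## 3 Totally 3-Decomposable Graphs

We recall the decomposition from [4]. Fix a partition of $V(G)$ into independent sets $V_1,\dots,V_k$. A *$k$-decomposition* is a partition of $V(G)$ into non-empty sets $V'$ and $V''$ such that, for all $i,j$, the set $V_i\cap V'$ is complete or anti-complete to $V_j\cap V''$. We say that $G$ is *totally $k$-decomposable* if repeated $k$-decompositions, always with respect to the inherited partition, reduce it to single vertices.

**Lemma 4 ([4]).** *A totally $k$-decomposable graph has clique-width at most $2k$.*

The next lemma is a special case of a theorem of Fouquet, Giakoumakis and Vanherpe [7]; see [4, Section 3] for this formulation.

**Lemma 5 ([7]).** *A $P_6$-free bipartite graph is totally $2$-decomposable with respect to each of its bipartitions.*

We extend it to three parts as follows.

**Lemma 6.** *Let $G$ be a $(\mathrm{diamond},P_6)$-free graph with a partition into independent sets $A,B,Z$. Suppose that*

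*(i) any two non-adjacent vertices $x\in A$ and $y\in B$ have the same neighbours in $Z$, and*

*(ii) no vertex of $Z$ is simplicial.*

*Then $G$ is totally $3$-decomposable with respect to $(A,B,Z)$.*

*Proof.* Partition $A\cup B$ into *classes* according to neighbourhoods in $Z$. Let $G^*$ be the bipartite graph on $Z$ and the set of classes, in which each class is adjacent to its neighbours in $Z$. By (i), a vertex of $A$ and a vertex of $B$ from different classes are adjacent.

**Claim 1.** *Let $z\in Z$ be adjacent to a vertex $w$ whose class is contained in $A$. Then $z$ has at most one neighbour in $B$, and it has a neighbour in $A\setminus\{w\}$. If $z$ has a neighbour $y\in B$, then all its neighbours in $A\setminus\{w\}$ belong to the class of $y$.*

The vertex $w$ is complete to $B$, so two neighbours of $z$ in $B$ would form a diamond with $z$ and $w$. By (ii), $z$ then has a neighbour $w'\in A\setminus\{w\}$. Any such $w'$ is non-adjacent to $y$, as otherwise $z,y,w,w'$ would induce a diamond. Hence $w'$ is in the class of $y$. This proves the claim.

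The claim also holds with $A$ and $B$ swapped. It implies that no vertex of $Z$ is adjacent both to a class contained in $A$ and to a class contained in $B$.

**Claim 2.** *$G^*$ is $P_6$-free.*

Suppose that $z_0-E_1-z_1-E_2-z_2-E_3$ is an induced path in $G^*$. If all three classes meet $A$, or all three meet $B$, then choosing representatives gives an induced $P_6$ in $G$. So one class is contained in $A$ and another in $B$. By the remark above and symmetry, we may assume that $E_1\subseteq A$, that $E_3\subseteq B$ and that $E_2$ meets both sets.

Choose $w\in E_1$ and $x\in E_2\cap A$. By Claim 1, $z_0$ has a neighbour $w'\in A\setminus\{w\}$, and $w'\notin E_2$ because the path is induced. Claim 1 applied to $z_1$ shows that $w'$ is not adjacent to $z_1$. Applied to $z_2$, with $A$ and $B$ swapped, it shows that $x$ is the only neighbour of $z_2$ in $A$. Thus $w'-z_0-w-z_1-x-z_2$ is an induced $P_6$ in $G$, a contradiction. This proves the claim.

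By Lemma 5, $G^*$ is totally $2$-decomposable. Replacing each class by its vertices turns each of these $2$-decompositions into a $3$-decomposition, since $A$ and $B$ are complete to each other across different classes. This reduces $G$ to single vertices of $Z$ and single classes. Each class induces a $P_6$-free bipartite graph, which Lemma 5 reduces to single vertices. ∎

## 4 The Diamond-free Case

We first deal with atoms that have a large clique.

**Lemma 7.** *The class of $(\mathrm{diamond},P_6)$-free atoms with a clique on at least $1300$ vertices has bounded clique-width.*

*Proof.* Let $G$ be such an atom and let $K$ be a maximum clique. We may assume that $G$ is not complete. A vertex outside $K$ has at most one neighbour in $K$, which we call its *anchor*. For $k\in K$, let $V_k$ be the set of vertices with anchor $k$. It is non-empty since $k$ is not simplicial. Also, $G\setminus K$ is connected.

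**Claim 1.** *Some vertex $h\notin K$ has neighbours in at least $(|K|-3)/3$ of the sets $V_k$.*

If, for each $k$, every vertex outside $K\cup V_k$ has a neighbour in $V_k$, then any vertex outside $K$ will do. Otherwise, for some $k$, a shortest path in $G\setminus K$ from $V_k$ to a vertex with no neighbour in $V_k$ begins with an induced path $x-p-q$, where $x\in V_k$ and $p,q\notin V_k$. Let $k'\in K$ not be the anchor of $x$, $p$ or $q$, and let $y\in V_{k'}$. Since $y-k'-k-x-p-q$ is not an induced $P_6$, the vertex $y$ has a neighbour in $\{x,p,q\}$. The claim follows.

As $N(h)$ induces a disjoint union of cliques, it contains a clique or an independent set $\{y_1,\dots,y_{20}\}$ whose vertices have distinct anchors $k_1,\dots,k_{20}$, none of them adjacent to $h$.

**Case 1:** *The vertices $y_i$ form a clique.*

Extend it to a maximal clique $K'$. Then $K$ and $K'$ are disjoint and the edges between them form a matching. Let $Q$ be a component of $G\setminus(K\cup K')$. Suppose that $v,v'\in Q$ are adjacent and that $v$ has a neighbour $k\in K$. Choose $i\neq j$ so that $k\notin\{k_i,k_j\}$ and $\{k_i,y_i,y_j\}$ is anti-complete to $\{v,v'\}$. The path $v'-v-k-k_i-y_i-y_j$ shows that $v'$ is adjacent to $k$. The same argument applies with $K$ and $K'$ swapped.

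Thus $Q$ is complete to $N(Q)$, and $N(Q)$ has at most one vertex in each of $K$ and $K'$. As $N(Q)$ is not a clique, it consists of two non-adjacent vertices. Hence $Q$ is a single vertex $v$. Denote its neighbours by $k_v\in K$ and $k'_v\in K'$.

Fix one such vertex $v$, if there is one. Suppose that another such vertex $w$ has $k_w\ne k_v$ and $k'_w\ne k'_v$. Choose $y_j$ with no neighbour in $\{v,w,k_v,k_w\}$. The path $v-k_v-k_w-w-k'_w-y_j$ shows that $k'_w$ is adjacent to $k_v$.

Now delete $k_v$, $k'_v$ and the neighbour of $k_v$ in $K'$, if it exists. Every vertex outside $K\cup K'$ then has degree at most $1$, so complementing $K$ and $K'$ leaves a forest. We are done by Facts 1 and 2.

**Case 2:** *The vertices $y_i$ form an independent set.*

Call a vertex outside $K$ a *hub* if it is adjacent to at least two of the $y_i$. Let $H$ be the set of hubs and let $Y=V(G)\setminus(K\cup H)$.

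A hub $g$ is adjacent to every $y_j$ for which $k_j$ is not its anchor. To see this, let $g\ne h$ be adjacent to $y_i$ but not to such a $y_j$. Then $g$ is not adjacent to $h$, as $G$ is diamond-free. So $g-y_i-h-y_j-k_j-k_l$ is an induced $P_6$, for any $l\notin\{i,j\}$ such that $k_l$ is not the anchor of $g$. It follows that any two hubs have two non-adjacent common neighbours, so $H$ is independent.

**Claim 2.** *Let $g$ be a hub.*

*(a) If $w,w'\in Y$ are adjacent and $g$ is adjacent to $w$, then $g$ is adjacent to $w'$.*

*(b) If $w\in Y$ has an anchor $k$ that is not the anchor of $g$, then $w$ is adjacent to $g$.*

*(c) If $g$ has an anchor $k$, and $u\in Y$ has no anchor and is not adjacent to $g$, then every hub $g'$ adjacent to $u$ has anchor $k$.*

In each part, choose distinct indices $i,j$ such that $y_i,y_j,k_i,k_j$ are not among the named vertices or their anchors, and such that the only named vertices adjacent to $y_i$ or $y_j$ are the hubs. This is possible because each named vertex excludes at most three indices. If the statement failed, then
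$$w'-w-g-y_i-k_i-k_j,\qquad w-k-k_i-y_i-g-y_j\qquad\text{or}\qquad u-g'-y_i-g-k-k_j,$$
respectively, would be an induced $P_6$. This proves the claim.

Since $G\setminus K$ is connected, (a) shows that each component of $G[Y]$ is complete to some hub. It is therefore a clique.

**Case 2a:** *Some component $Q$ of $G[Y]$ has at least two vertices.*

As $G$ is diamond-free, only one hub $g$ has neighbours in $Q$. No vertex of $Q$ is simplicial, so each has an anchor, and this anchor has no other neighbour in the clique $Q\cup\{g\}$. In particular, the anchors of the vertices of $Q$ are distinct. By (b), $g$ is the only hub.

Let $w,w'\in Q$ have anchors $k,k'$. Suppose that another component of $G[Y]$ contains two vertices $x,x'$, where $x$ has an anchor $k''\notin\{k,k'\}$. By symmetry we may assume that $k$ is not the anchor of $x'$. Then $w'-w-k-k''-x-x'$ is an induced $P_6$.

So every other component with at least two vertices is an edge with anchors $k$ and $k'$. Deleting $g,k,k'$ and complementing $K$ and $Q$ leaves a forest, and we are done.

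**Case 2b:** *$Y$ is independent.*

Now $G\setminus K$ is bipartite. Let $H_1$ and $Y_1$ be the sets of vertices of $H$ and $Y$, respectively, that have an anchor. Let $Y_0$ be the set of vertices in $Y\setminus Y_1$ that are complete to $H_1$. By (c), each remaining vertex of $Y$ has all its neighbours in a single set $V_k$. Let $Z_k$ consist of $V_k$ together with the remaining vertices of $Y$ whose neighbours lie in $V_k$.

Complement $K$, and apply bipartite complementations between $H$ and $Y_1$ and between $H_1$ and $Y_0$. By (b), every edge of the resulting graph lies within one of the disjoint sets $\{k\}\cup Z_k$ or within $(H\setminus H_1)\cup Y_0$. After deleting at most one vertex, each of these sets induces a graph obtained from a $P_6$-free bipartite graph by at most two bipartite complementations. Lemmas 4 and 5 and Facts 1 and 2 complete the proof. ∎

The next lemma shows that large maximal cliques in an atom must be joined to each other.

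**Lemma 8.** *Let $K$ and $K'$ be maximal cliques of a $(\mathrm{diamond},P_6)$-free atom $G$, with $|K\setminus K'|\ge3$ and $|K'\setminus K|\ge3$. Then $K$ and $K'$ are disjoint and there is an edge between them.*

*Proof.* Put $L=K\setminus K'$ and $L'=K'\setminus K$. If $K$ and $K'$ meet, then $L$ is anti-complete to $L'$, because a vertex outside a maximal clique has at most one neighbour in it. So it suffices to obtain a contradiction when $L$ is anti-complete to $L'$.

Call a vertex outside $K\cup K'$ a *connector* if it has a neighbour in both $L$ and $L'$. Suppose that connectors $z,z'$ have distinct neighbours $a,a'\in L$ and distinct neighbours $b,b'\in L'$, respectively. Take $a''\in L\setminus\{a,a'\}$ and $b''\in L'\setminus\{b,b'\}$. Then $a''-a-z-z'-b'-b''$ is an induced $P_6$ if $z$ and $z'$ are adjacent, and $a''-a-z-b-b'-z'$ is one if they are not.

Hence any two connectors have a common neighbour in $L\cup L'$. Pairwise intersecting edges of a bipartite graph share a vertex, so some vertex $a$, say in $L$, is adjacent to all connectors.

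Deleting the clique $(K\cap K')\cup\{a\}$ leaves a connected graph. In it, a shortest path from $L\setminus\{a\}$ to $L'$ has at least two internal vertices. Adding one more vertex of $L\setminus\{a\}$ at one end and one more vertex of $L'$ at the other gives an induced path on at least six vertices, a contradiction. ∎

We can now prove the main result of this section.

**Theorem 2.** *The class of $(\mathrm{diamond},P_6)$-free atoms has bounded clique-width.*

*Proof.* Let $G$ be such an atom. By Lemma 7 we may assume that its cliques have fewer than $1300$ vertices. If a maximal family of disjoint triangles has bounded size, we delete its vertices and apply Lemma 1. So we may assume that $G$ has more disjoint triangles than any constant we need.

**Claim 1.** *$G$ has arbitrarily many disjoint triangles $\{a_s,b_s,c_s\}$ such that the edges between distinct triangles are exactly the edges $a_sb_t$ with $s\neq t$.*

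Extend each of our triangles to a maximal clique, listing the triangle first. Pass to a long uniform sequence of distinct cliques. If two of them meet, then by uniformity some vertex lies in all of them. This vertex lies in none of the triangles, and two distinct maximal cliques share at most one vertex, so Lemma 8 gives a contradiction. Hence the cliques are disjoint, and by Lemma 8 their pattern is non-empty.

The pattern has no pair $(i,i)$. Each position occurs at most once as a first entry and at most once as a second entry, because the edges between two of the cliques form a matching. Restrict the pattern to three positions, two of which form a pair in it. Up to renaming, we obtain $\{(1,2),(2,1)\}$ or a pattern from Lemma 3. The latter is impossible, and the former proves the claim.

**Claim 2.** *A vertex $v$ outside these triangles is adjacent to $c_s$ for at most three indices $s$.*

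If $v$ is adjacent to $c_s$, then it is trivial to $\{a_s,b_s\}$. If it were complete to this set for two indices $s,t$, then $v,b_s,a_s,a_t$ would induce a diamond. If it were anti-complete to it for three such indices $s,t,r$, then $c_t-v-c_s-a_s-b_r-a_r$ would be an induced $P_6$. This proves the claim.

Since $c_s$ is not simplicial, it has a neighbour $d_s$ outside the maximal clique containing its triangle. Then $d_s$ is adjacent to neither $a_s$ nor $b_s$, and it lies in none of the triangles.

**Claim 3.** *We may assume that there are exactly $30$ triangles and that, for $s\ne t$, the vertex $d_s$ is adjacent to $a_t$ and to none of $b_t,c_t,d_t$.*

By Claim 2, each $d_s$ is adjacent to at most two vertices $c_t$ with $t\ne s$. So we can keep a constant fraction of the indices and ensure that there are no such edges.

For distinct $s,r,t$, the path $d_s-c_s-a_s-b_r-a_t-c_t$ shows that $d_s$ is adjacent to $b_r$ or to $a_t$. Hence $d_s$ is adjacent to all $b_r$ with $r\ne s$, or to all but at most one of the $a_t$ with $t\neq s$. Claim 1 is symmetric in the letters $a$ and $b$. So, again keeping a constant fraction of the indices, we may assume that $d_s$ is adjacent to $a_t$ whenever $s\neq t$.

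Now $d_s$ has two non-adjacent common neighbours with each of $b_t$ and $d_t$, so it is adjacent to neither. This proves the claim.

Put $T_s=\{a_s,b_s,c_s,d_s\}$.

**Claim 4.** *$V(G)$ can be partitioned into sets $A,B,Z$ such that, for each vertex $v$ and all but at most six indices $s$, we have $v\notin T_s$ and*
$$N(v)\cap T_s=\begin{cases}\{b_s,d_s\}&\text{if }v\in A,\\ \{a_s\}&\text{if }v\in B,\\ \emptyset&\text{if }v\in Z.\end{cases}$$

Put each $a_s$ in $A$, each $b_s$ and $d_s$ in $B$, and each $c_s$ in $Z$. Let $v$ be any other vertex. It is adjacent to both $a_s$ and $d_s$ for at most two indices, since three such indices $s,t,r$ would give a diamond on $v,d_s,a_t,a_r$. Discard these indices, and the at most three for which $v$ is adjacent to $c_s$. Below, $s$ and $t$ are distinct remaining indices.

Suppose that $v$ is adjacent to some $a_s$. The path $v-a_s-c_s-d_s-a_t-c_t$ shows that $v$ is adjacent to every $a_t$. It is then adjacent to no $d_t$, and, as $G$ is diamond-free, to no $b_t$. We put $v$ in $B$.

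Now suppose that $v$ is adjacent to no $a_s$. If it is adjacent to $d_s$, then the path $v-d_s-c_s-a_s-b_t-c_t$ shows that it is adjacent to $b_t$. If it is adjacent to $b_s$ and $b_t$, then the path $c_t-b_t-v-b_s-c_s-d_s$ shows that it is adjacent to $d_s$. So either $v$ is adjacent to all the remaining $b_s$ and $d_s$, and we put it in $A$, or it has neighbours in at most one remaining $T_s$, and we put it in $Z$. This proves the claim.

From now on, $s$ and $t$ denote distinct indices that are exceptional for none of the (at most three) vertices under discussion.

Two vertices of $A$ have the non-adjacent common neighbours $b_s,b_t$, so $A$ is independent. Similarly, $B$ is independent.

Suppose that $z,z'\in Z$ are adjacent and that $x\in A\cup B$ is adjacent to $z$ but not to $z'$. Then $z'-z-x-b_s-a_t-c_t$ or $z'-z-x-a_s-b_t-c_t$ is an induced $P_6$, according as $x\in A$ or $x\in B$. So each component $Q$ of $G[Z]$ is complete to $N(Q)$. The set $N(Q)$ is not a clique, because it is a cut-set or contains all of $A$. Hence $Q$ is a single vertex, and $Z$ is independent.

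Finally, let $x\in A$ and $y\in B$ be non-adjacent. Then $x-d_s-c_s-a_s-y$ is an induced $P_5$. A vertex of $Z$ adjacent to exactly one of $x$ and $y$ would extend it to an induced $P_6$. So $x$ and $y$ have the same neighbours in $Z$.

As $G$ has no simplicial vertex, Lemma 6 shows that it is totally $3$-decomposable. By Lemma 4, its clique-width is at most $6$. ∎

## 5 The Paraglider-free Case

A *co-component* of a set $X$ is the vertex set of a component of $\overline{G[X]}$.

**Theorem 3.** *The class of $(\mathrm{paraglider},P_5)$-free atoms has bounded clique-width.*

*Proof.* Let $G$ be such an atom. By Fact 2 we may assume that it has no dominating vertex, and by Lemma 2 that it contains an induced $2P_2$. Let $S$ be an inclusion-wise minimal set separating the two edges of this $2P_2$. Let $A$ and $B$ be the components of $G\setminus S$ containing them. Every vertex of $S$ has a neighbour in both $A$ and $B$.

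Since $G$ is $P_5$-free, each vertex of $S$ is non-trivial to at most one component of $G\setminus S$. Partition $S$ into the set $S_0$ of vertices complete to $A\cup B$, the set $S_1$ of vertices complete to $A$ but not to $B$, and the set $S_2$ of vertices complete to $B$ but not to $A$.

Two non-adjacent vertices that are complete to $A$ have no common neighbour in another component of $G\setminus S$. Indeed, such a neighbour and an edge of $A$ would form a $P_1+P_2$ in their common neighbourhood. The same holds for $B$. In particular, each vertex of $S_0$ is adjacent to all other vertices of $S$.

The following claims also hold with the roles of $(A,S_1)$ and $(B,S_2)$ swapped.

**Claim 1.** *If $s,t\in S_1$ are non-adjacent, then $N(s)\cap B$ and $N(t)\cap B$ partition $B$ and are complete to each other.*

We have seen that the two sets are disjoint. Let $a\in A$. For $b\in N(s)\cap B$ and $b'\in N(t)\cap B$, the path $b-s-a-t-b'$ shows that $b$ and $b'$ are adjacent. If the two sets do not cover $B$, then by connectivity some uncovered $b''\in B$ has a neighbour in one of them, say $b\in N(s)$. Then $b''-b-s-a-t$ is an induced $P_5$. This proves the claim.

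**Claim 2.** *If $s\in S_1$ has a non-neighbour $t\in S$, then $N(s)\cap B$ is complete to $B\setminus N(s)$.*

By Claim 1 we may assume that $t\in S_2$. Let $a'\in A\setminus N(t)$. If $b\in N(s)\cap B$ and $b'\in B\setminus N(s)$ were non-adjacent, then $a'-s-b-t-b'$ would be an induced $P_5$. This proves the claim.

**Claim 3.** *Every component $C$ of $G\setminus S$ other than $A$ and $B$ is a single vertex that is complete to $S$.*

The set $N(C)$ contains two non-adjacent vertices $s,t$. Neither is in $S_0$, so both are complete to $C$. They therefore cannot both lie in $S_1$ or both in $S_2$, say $s\in S_1$ and $t\in S_2$. Let $a\in A$ be a neighbour of $t$. The common neighbourhood of $s$ and $t$ contains $C\cup\{a\}$, so $C$ is a single vertex $c$.

Let $w\in S\setminus\{s,t\}$. By symmetry we may assume that $w$ is complete to $A$. Choose $b\in N(w)\cap B$ and $a'\in A\setminus N(t)$, and suppose that $w$ is not adjacent to $c$.

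- If $w$ is not adjacent to $t$, then $c-t-b-w-a'$ is an induced $P_5$.
- If $w$ is not adjacent to $s$, then neither is $b$, and $b-w-a-s-c$ is an induced $P_5$.
- Otherwise $w,a,c$ induce a $P_1+P_2$ in the common neighbourhood of $s$ and $t$.

This proves the claim.

It follows that every vertex of $S_0$ is dominating, so $S_0=\emptyset$.

**Claim 4.** *Every co-component $X$ of $B$ consists of false twins.*

Suppose that a vertex $w\notin X$ is non-trivial to $X$. Then $w\in S_1$, and there are non-adjacent $b_1,b_2\in X$ such that $w$ is adjacent to $b_1$ but not to $b_2$. By Claim 2, $w$ is adjacent to all other vertices of $S$. For $b\in B\setminus X$ and $a\in A$, the path $b_2-b-b_1-w-a$ shows that $w$ is adjacent to $b$.

Thus every vertex of $N(X)$ that is non-trivial to $X$ is adjacent to all other vertices of $N(X)$. Moreover, any two vertices complete to $X$ are adjacent, because their common neighbours $w,b_1,b_2$ induce a $P_1+P_2$. So $N(X)$ is a clique, which is impossible in an atom.

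Hence $X$ is complete to $N(X)$. If $X$ contained an edge, then, as $\overline{G[X]}$ is connected, it would contain an induced $P_1+P_2$. Again $N(X)$ would be a clique. So $X$ is independent, which proves the claim.

Let $G'$ be the subgraph induced by $S$ and one vertex from each co-component of $A$ and of $B$. By Claims 3 and 4, we obtain $G$ from $G'$ by adding at most one vertex and then adding false twins. So it suffices to bound the clique-width of $G'$.

We show that $G'$ has no independent set of size three. Its vertices in $A$ form a clique, as do its vertices in $B$. Since each vertex of $S$ is complete to $A$ or to $B$, an independent triple has at least two vertices in $S$.

If its third vertex were in $B$, then the other two would be in $S_1$, contradicting Claim 1. The same applies to $A$. So the triple lies in $S$, and by symmetry it has two vertices $s,s'\in S_1$. By Claim 1, the third vertex $t$ is not in $S_1$, so $t\in S_2$. Take $a'\in A\setminus N(t)$ and $b\in N(s')\cap B$. Then $s-a'-s'-b-t$ is an induced $P_5$, a contradiction.

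Therefore $\overline{G'}$ is $(K_3,P_2+P_3)$-free, and hence $(K_3,P_6)$-free. The result follows from Lemma 1 and Fact 1. ∎

## 6 The $(W_4,2P_2)$-free and $(C_4,P_1+2P_2)$-free Cases

As in Section 4, we treat small and large cliques separately.

**Lemma 9.** *For every $t$, the class of $(W_4,2P_2,K_t)$-free graphs has bounded clique-width.*

*Proof.* By Lemma 1 and Fact 1, it suffices to bound the number of disjoint triangles. If there are sufficiently many, then there is a uniform sequence of at least $\max\{t,6\}$ of them. Its pattern has no pair $(i,i)$. As the graph is $2P_2$-free, the pattern contains $(i,j)$ or $(j,i)$ for all $i\ne j$.

So, up to renaming, the pattern either contains $(1,2)$, $(1,3)$ and $(2,3)$, or equals $\{(1,2),(2,3),(3,1)\}$. Write the triangles as $(a_s,b_s,c_s)$. In the first case $a_1,a_2,b_3,c_4,c_5$ induce a $W_4$. In the second, Lemma 3 gives an induced $P_6$, which contains an induced $2P_2$. ∎

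**Theorem 4.** *The class of $(W_4,2P_2)$-free graphs with no simplicial vertex has bounded clique-width.*

*Proof.* Let $G$ be such a graph and let $K$ be a maximum clique. By Lemma 9 we may assume that $|K|\ge6$. Put $O=V(G)\setminus K$ and write $N_K(v)=N(v)\cap K$. Every vertex of $O$ has a neighbour in $O$, as it is not simplicial.

Call $h\in O$ *heavy* if it has exactly one non-neighbour in $K$, and call this non-neighbour its *index*. Let $H$ be the set of heavy vertices. We use three observations.

(a) *Let $u,v\in O$ be adjacent. They have at most one common non-neighbour in $K$. If $k$ is one, then every neighbour of $k$ in $O$ is adjacent to $u$ or $v$.* Both statements follow from $2P_2$-freeness.

(b) *If $u,v\in O$ are adjacent, then either $N_K(u)\cap N_K(v)=\emptyset$, or one of them is heavy and its index is not adjacent to the other.* Indeed, if one of $N_K(u)$ and $N_K(v)$ contains the other, then (a) gives the second outcome. Otherwise $u$, $v$ and two vertices of $K$ induce a $C_4$, and a common neighbour in $K$ would complete a $W_4$.

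(c) *A common neighbour $w\in O$ of two non-adjacent vertices $u,v\in O$ is trivial to $N_K(u)\cap N_K(v)$.* Otherwise the common neighbourhood of $u$ and $v$ would contain an induced $P_3$.

The set $H$ is independent. For vertices with different indices this follows from (b), and for vertices with the same index it follows from the maximality of $|K|$.

**Case 1:** *There are at least three different indices.*

Call $v\in O$ *free* if $N_K(v)=\emptyset$, and *pendant at $k$* if $N_K(v)=\{k\}$. Let $v\in O$ be adjacent to a heavy vertex with index $k$. If $v$ is adjacent to $k$, then $v$ is pendant at $k$, by (b).

Otherwise, by (a), $v$ is adjacent to every heavy vertex with a different index. Applying (c) to each pair from three heavy neighbours with distinct indices, we find that $v$ is trivial to $K$. So $v$ is free, and a second application of (a) shows that $v$ is complete to $H$. Conversely, by (a), all neighbours of a free vertex are heavy.

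Suppose that heavy vertices with two different indices each had a pendant neighbour. These two edges would induce a $2P_2$, since pendant vertices are pairwise non-adjacent by (a). So there is an index $k_0$ such that every heavy vertex with any other index has only free neighbours in $O$.

Take such a heavy vertex $h$ and a free neighbour $v$ of it. An edge in $O\setminus H$ would induce a $2P_2$ together with $hv$. Hence $O\setminus H$ is independent, and each of its vertices is free or pendant at $k_0$.

Delete $k_0$ and complement $K$. Apply bipartite complementations between $H$ and $K$, and between $H$ and the free vertices. What remains is the disjoint union of a forest and the bipartite subgraph of $G$ induced by the pendant vertices and the heavy vertices with index $k_0$. We are done by Lemma 9 and Facts 1 and 2.

**Case 2:** *The set $K_0$ of indices has at most two elements.*

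By (b), adjacent vertices of $O\setminus H$ have no common neighbour in $K$. So, for any odd cycle in $G[O\setminus H]$, every vertex of $K$ is a common non-neighbour of the ends of some edge of the cycle. By (a), the cycle has length at least $|K|\ge6$. As a $2P_2$-free graph has no induced cycle of that length, $G[O\setminus H]$ is bipartite. Hence $G[O]$ is $K_4$-free, and it has bounded clique-width by Lemma 9.

The graph $G[O\setminus H]$ has at most one component with an edge. Let $(X,Y)$ be the bipartition of this component, with $X=Y=\emptyset$ if there is none.

Every vertex $v\in O\setminus(X\cup Y)$ is trivial to $K\setminus K_0$. This is clear if $v$ is heavy. Otherwise, take two non-adjacent neighbours of $v$. If both are heavy, we apply (c). If not, they are a heavy vertex and its index $k$, and $N_K(v)=\{k\}$ by (b). Thus if $X=Y=\emptyset$, we can finish by deleting $K_0$ and applying one bipartite complementation.

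Assume now that $X,Y\neq\emptyset$. In a $2P_2$-free bipartite graph the neighbourhoods on each side are nested. So some $x_0\in X$ is complete to $Y$ and some $y_0\in Y$ is complete to $X$. Delete $K_0$ and the common non-neighbour of $x_0$ and $y_0$ in $K$, if there is one. The rest of $K$ is partitioned into the set $P$ of neighbours of $x_0$ and the set $P'$ of neighbours of $y_0$.

By (a) and (b), each $x\in X$ is anti-complete to $P'$ and has at most one non-neighbour in $P$. If it has such a non-neighbour $k$, we say that $x$ is *deficient at $k$*. The same statements and terminology apply to $Y$, with $P$ and $P'$ swapped.

**Claim 1.** *After deleting at most one vertex, all deficient vertices of $X$ have the same neighbours in $O$.*

If they are all deficient at the same vertex of $P$, we delete that vertex, and no deficient vertices remain in $X$. So assume otherwise. Each of them then has both a neighbour and a non-neighbour in $P$. By (c), each has at most one heavy neighbour. The neighbourhoods of the vertices of $X$ in $H$ are nested, so at most one heavy vertex is adjacent to a deficient vertex of $X$. We delete it.

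Let $x,x'\in X$ be deficient at different vertices $k,k'$, respectively, and let $y\in Y$ be adjacent to $x$. Then $k$ is a common non-neighbour of $x$ and $y$, and $k$ is adjacent to $x'$. By (a), $x'$ is adjacent to $y$. By symmetry, $x$ and $x'$ have the same neighbours in $Y$. Since at least two vertices of $P$ occur in this way, the claim follows.

Apply the claim to both $X$ and $Y$, and let $D$ be the set of all deficient vertices that remain. With two bipartite complementations we remove all edges of $G[O]$ that have an end in $D$. Next we complement $P\cup P'$. Finally, we apply bipartite complementations between $P$ and $X$, between $P'$ and $Y$, and between $P\cup P'$ and the vertices of $O\setminus(X\cup Y)$ that are complete to it.

The result is the disjoint union of a forest on $P\cup P'\cup D$ and an induced subgraph of $G[O]$. Facts 1 and 2 complete the proof. ∎

**Corollary 2.** *The classes of $(W_4,2P_2)$-free atoms and $(C_4,P_1+2P_2)$-free atoms have bounded clique-width.*

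*Proof.* The first statement holds because an atom is complete or has no simplicial vertex.

Let $G$ be a $(C_4,P_1+2P_2)$-free atom. By Fact 2 we may assume that it has no dominating vertex. Its complement is $(2P_2,W_4)$-free. Suppose that $v$ is simplicial in $\overline G$, and let $u$ be a non-neighbour of $v$ in $G$. The non-neighbours of $v$ form an independent set in $G$, so $N(u)\subseteq N(v)$. As $G$ is $C_4$-free, $N(u)$ is a clique, which is impossible in an atom that is not complete. Hence Theorem 4 applies to $\overline G$, and Fact 1 gives the result. ∎

## 7 The Two Unbounded Cases

The $1$-subdivisions of walls have unbounded clique-width [14]. Hence so do the $1$-subdivisions of the graphs $K_{n,n}$, and those of the graphs $K_n$, since they contain the former as induced subgraphs. As in the constructions of [5], we complement parts of these graphs and add a few vertices to destroy all clique cut-sets.

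**Theorem 5.** *The class of $(C_4,3P_2)$-free atoms has unbounded clique-width.*

*Proof.* For $n\ge3$, take a clique $C=\{c_{ij}:1\le i,j\le n\}$ and an independent set $\{a_1,\dots,a_n,b_1,\dots,b_n\}$. Join each $c_{ij}$ to $a_i$ and $b_j$. Add two adjacent vertices $p$ and $q$, joining $p$ to every $a_i$ and $q$ to every $b_j$. Deleting $p$ and $q$ and complementing $C$ gives the $1$-subdivision of $K_{n,n}$. By Fact 1, these graphs have unbounded clique-width.

Every edge meets one of the two cliques $C$ and $\{p,q\}$, so the graph is $3P_2$-free. Two non-adjacent vertices have at most one common neighbour, unless one is in $C$ and the other is some $a_i$ or $b_j$. In that case their common neighbours lie in $C$. So the graph is $C_4$-free.

Let $Z$ be a clique. It contains at most one of the vertices $a_i,b_j$. If $Z$ avoids $p$ and $q$, then the remaining vertices outside $C$ induce a connected graph, and every remaining vertex of $C$ has a neighbour in it. If $Z$ contains $p$ or $q$, then it avoids $C$, and every remaining vertex has a path to $C$ that avoids $Z$. So the graph is an atom. ∎

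**Theorem 6.** *The class of $(W_4,P_2+P_3)$-free atoms has unbounded clique-width.*

*Proof.* For $n\ge5$, take a clique $C=\{c_1,\dots,c_n\}$ and an independent set $I=\{v_{ij}:1\le i<j\le n\}$. Join $v_{ij}$ to every vertex of $C$ except $c_i$ and $c_j$. Add a vertex $p$ with neighbourhood $I$. Deleting $p$, complementing $C$ and applying a bipartite complementation between $C$ and $I$ gives the $1$-subdivision of $K_n$. By Fact 1, these graphs have unbounded clique-width.

The common neighbourhood of two non-adjacent vertices is a subset of $I$ or a subset of $C\cup\{p\}$. Both sets induce $P_3$-free graphs, so the graph is $W_4$-free.

Consider the vertices that are outside a given edge and anti-complete to it. For an edge $pv_{ij}$ they are $c_i$ and $c_j$. For an edge $c_ic_j$ they are $p$ and $v_{ij}$. For an edge between $C$ and $I$ they form a subset of $I$. So the graph is $(P_2+P_3)$-free.

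Let $Z$ be a clique. It contains at most one vertex of $I$. If $p\in Z$, then $Z$ avoids $C$, and every remaining vertex of $I$ has a neighbour in $C$. If $p\notin Z$, then $p$ and the remaining vertices of $I$ induce a connected graph, and every remaining vertex of $C$ has a neighbour in it. So the graph is an atom. ∎

Theorems 2, 3, 5 and 6 and Corollary 2 together prove Theorem 1.
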